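# Existence of Nambu monopole in two Higgs doublet models

Claude

*Autonomous unpublished manuscript*

## – Lightest strings, fiber bundle and charged condensate –

**Abstract.** We prove that the Nambu monopole in the two Higgs doublet model (2HDM), known so far from asymptotic ansätze and numerical relaxation, exists as a smooth static solution of the full field equations. The proof covers the model with $U(1)_a$ and $(\mathbb Z_2)_C$ symmetry, for all gauge couplings and all Higgs masses with $m_h\le m_H\le m_{H^\pm}$. The solution has finite mass, is attached to two topological $Z$ strings, and carries the fiber bundle of the 't Hooft–Polyakov monopole. The main step is a sharp inequality showing that the $Z$ strings are the lightest axially symmetric strings at every Weinberg angle. We also show, for any polynomial potential, that a monopole solution has non-parallel doublets almost everywhere. The neutrality assumed in earlier work therefore holds only at infinity, and we construct the bundle without it.

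## I. Introduction

The topology of a magnetic monopole [1] is that of a non-trivial line bundle on a surrounding sphere [2], and the 't Hooft–Polyakov solution [3] realizes this bundle with smooth fields. In the Standard Model, Nambu's monopole [4] sits at the end of a single $Z$ string, which pulls it away.

The 2HDM with a global $U(1)_a$ symmetry has two topological $Z$ strings [5,6]. Eto, Hamada, Kurachi and Nitta joined them through a monopole, using asymptotic forms and numerical relaxation [7,8]. Eto, Hamada and Nitta then showed that this configuration carries the 't Hooft–Polyakov bundle and obeys Dirac's quantization condition [9]. Their argument uses an ansatz on a large sphere and assumes *neutrality*, meaning that the two doublets are parallel.

Battye and collaborators have since studied monopoles numerically in the $SO(3)$-symmetric 2HDM [10–12]. Within a spherical ansatz they found equal windings in the weak and Higgs-family spaces. They also found a non-neutral core, and argued from an effective mass that this is generic.

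Two questions remain. Do the field equations really have a solution with the topology of Ref. [9]? Can such a solution be neutral? The first question is not settled by homotopy, since the vacuum manifold has trivial $\pi_2$. It depends on the $Z$ strings being lighter than the other non-Abelian strings, which has been checked only within trial families and numerically [6–8].

In this paper we prove that the solution exists when $m_h\le m_H\le m_{H^\pm}$, and that no monopole solution is neutral. The mass range contains the benchmark $(m_h,m_H,m_{H^\pm})=(125,400,400)$ GeV of Ref. [7]. We treat the monopole as a minimizer of a renormalized energy, an idea taken from work on layered solutions of Allen–Cahn systems [13].

In Sec. II we review the model. Sec. III treats the bundle and neutrality. In Sec. IV we determine the lightest strings, and in Sec. V we construct the monopole. Sec. VI contains the conclusion. The Appendix proves a lemma on the string profiles.

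## II. Review on the 2HDM and $Z$ strings

### A. The model

Let $\Phi=(\Phi_1,\Phi_2)$ be the $2\times2$ matrix whose columns are the doublets. We write $D=d-i\mathcal A$ with $\mathcal A=\frac12(gW^a\sigma^a+g'Y)$, where $g,g'>0$ and $g_Z^2=g^2+g'^2$. Define $S^2=|\Phi|^2$ and

$$\Phi\Phi^\dagger=\tfrac12(S^2+N^a\sigma^a),\qquad \Phi^\dagger\Phi=\tfrac12(S^2+R^a\sigma^a).$$

The vector $R$ is gauge invariant, and

$$|N|^2=|R|^2=S^4-4|\det\Phi|^2. \tag{2.1}$$

Neutrality means $\det\Phi=0$. In units where each doublet has vacuum value 1, the static energy density is

$$e=|D_i\Phi|^2+\tfrac14(W^a_{ij})^2+\tfrac14(Y_{ij})^2+V,$$

$$V=\frac{m_h^2}{8}(S^2-2)^2+\frac{m_H^2}{8}R_3^2+\frac{m_{H^\pm}^2}{2}|\det\Phi|^2. \tag{2.2}$$

This is the symmetric potential of Refs. [7,9]. It is invariant under $U(1)_a$, which acts by $\Phi\to\Phi e^{i\vartheta\sigma_3/2}$. It is also invariant under $(\mathbb Z_2)_C$, which acts by $\Phi\to\epsilon\bar\Phi\epsilon^{-1}$ and $\mathcal A\to-\epsilon\bar{\mathcal A}\epsilon^{-1}$, with $\epsilon=i\sigma_2$. Except in Sec. III we assume

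$$0<m_h\le m_H\le m_{H^\pm}. \tag{2.3}$$

The two inequalities between masses are $\alpha_2\le0$ and $\alpha_3\le0$ in the notation of Ref. [9].

### B. Axial symmetry and $Z$ strings

We use cylindrical coordinates $(\rho,\varphi,z)$ and spherical coordinates $(r,\theta,\varphi)$. A configuration is *axially symmetric* if rotating it by $\vartheta$ about the $z$ axis conjugates both $\Phi$ and $\mathcal A$ by $e^{-i\vartheta\sigma_3/2}$. This class contains the $Z$ strings, the $W$ strings and the family between them [6].

As usual for symmetric gauge fields [14], we introduce

$$M=\sigma_3+2\mathcal A_\varphi=y+w^a\sigma^a,$$

which equals $\sigma_3$ on the axis. With $F$ the curvature of $\mathcal A$,

$$D_\varphi\Phi=-\tfrac i2(M\Phi-\Phi\sigma_3),\qquad F_{\rho\varphi}=\tfrac12D_\rho M,\qquad F_{z\varphi}=\tfrac12D_zM. \tag{2.4}$$

One $Z$ string has the form

$$\Phi=\begin{pmatrix}h&fe^{-i\varphi}\\0&0\end{pmatrix},\qquad \mathcal A=-\tfrac12(1-u)\,(\sin^2\theta_W+\cos^2\theta_W\,\sigma_3)\,d\varphi, \tag{2.5}$$

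with profiles $f,h,u$ depending on $\rho$. The other is its $(\mathbb Z_2)_C$ image.

## III. Fiber bundle and charged condensate

### A. Fiber bundle without neutrality

Let $\Sigma$ be a closed oriented surface on which $R\ne0$, and put $n=N/|N|$ and $\hat R=R/|R|$. By Eq. (2.1), the larger eigenvalue of $\Phi\Phi^\dagger$ is simple and positive on $\Sigma$, and the same holds for $\Phi^\dagger\Phi$. Call the corresponding eigenline bundles $L$ and $L'$. They are the pullbacks of the Hopf bundle by $n$ and $\hat R$.

The matrix $\Phi$ maps $L'$ isomorphically onto $L$. Hence the monopole number

$$\nu\equiv\deg n=\deg\hat R=-c_1(L)[\Sigma] \tag{3.1}$$

is defined with no ansatz and no neutrality. The equality of the two windings seen in Ref. [11] is thus general.

The connection induced on $L$ has curvature $\frac12(g\mathcal F_{ij}+g'Y_{ij})$, where

$$\mathcal F_{ij}=n\cdot W_{ij}-g^{-1}\,n\cdot(D_in\times D_jn) \tag{3.2}$$

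is 't Hooft's tensor. The hypercharge flux through $\Sigma$ vanishes, so $\oint\mathcal F=-4\pi\nu/g$. For $F^{\rm EM}=-\sin\theta_W\mathcal F+\cos\theta_WY$ and $F^Z=-\cos\theta_W\mathcal F-\sin\theta_WY$ we obtain

$$\oint_\Sigma F^{\rm EM}=\frac{4\pi\nu\sin\theta_W}{g},\qquad \oint_\Sigma F^Z=\frac{4\pi\nu\cos\theta_W}{g}. \tag{3.3}$$

A particle with charge $Q$ and isospin $T_3$ sees the total phase

$$g\sin\theta_W\,Q\oint F^{\rm EM}+g_Z(T_3-Q\sin^2\theta_W)\oint F^Z=4\pi\nu T_3\in2\pi\mathbb Z.$$

This extends Dirac's condition of Ref. [9] to arbitrary configurations.

### B. No monopole solution is neutral

**Theorem 1.** *Consider a smooth time-independent solution of the 2HDM, with any polynomial potential, on a connected open set $\mathcal D\subset\mathbb R^3$. A non-zero $\mathcal A_0$ is allowed. Suppose that $\nu\ne0$ on a surface $\Sigma$ bounding a compact region of $\mathcal D$. Then $\det\Phi\neq0$ on an open dense subset of $\mathcal D$ of full measure.*

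*Proof.* In a local Coulomb gauge the equations form an elliptic system with polynomial nonlinearities, so the fields are real analytic [15]. The gauge-invariant matrix $G=\Phi^\dagger\Phi$ is therefore analytic on $\mathcal D$. If the conclusion fails, then $\det G\equiv0$.

The ring $\mathcal O_x$ of complex-valued analytic germs at $x$ has unique factorization, and coprime germs stay coprime at nearby points [16]. Since $G\ne0$ on $\Sigma$, its germ is non-zero at every $x$. Divide a non-zero column of $G$ by the greatest common divisor of its entries, and call the result $\zeta\in\mathcal O_x^2$.

Because $\det G\equiv0$ and $\zeta$ has coprime entries, each column of $G$ is an $\mathcal O_x$-multiple of $\zeta$. For the same reason, two such vectors $\zeta$ differ on an overlap by a nowhere vanishing analytic factor. These factors define a line bundle on all of $\mathcal D$, including the zeros of $\Phi$.

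Where $G\ne0$, the vector $\zeta$ is non-zero and spans $L'$. Thus $L'|_\Sigma$ extends over the interior of $\Sigma$, and $\nu=0$. This is a contradiction. ∎

The theorem applies equally to time-independent dyons.

## IV. $Z$ strings as the lightest strings

### A. A lower bound on the energy density

Take any smooth axially symmetric configuration. Define $h\ge f\ge0$ and $u$ by

$$h+f=\max_\vartheta|\Phi_1+e^{i\vartheta}\Phi_2|,\qquad h-f=\min_\vartheta|\Phi_1+e^{i\vartheta}\Phi_2|,\qquad u=\big||w|-|y|\big|.$$

These functions are locally Lipschitz. They satisfy $f^2+h^2=S^2$ and $fh=|\Phi_1^\dagger\Phi_2|$. The function $u$ is the smallest singular value of $M$, and $u=1$ on the axis. Put

$$c=\frac{h^2-f^2}{S^2},\qquad a=\frac{m_h^2}{4},\qquad b=\frac{m_H^2}{4},$$

with $c=0$ where $S=0$. Let $e_\perp$ be the sum of the terms of $e$ without a $z$ index. We bound its four parts, writing a prime for $\partial_\rho$.

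**Potential.** Since $(h^2-f^2)^2=R_3^2+4|\det\Phi|^2$,

$$V=V_0+\tfrac12(m_{H^\pm}^2-m_H^2)|\det\Phi|^2\ \ge\ V_0,$$

$$V_0=a\big[(1-f^2)^2+(1-h^2)^2\big]+\tfrac12(b-a)(h^2-f^2)^2. \tag{4.1}$$

**Radial gradient.** At a given point choose a maximizing $\vartheta$. Set $p=\Phi_1+e^{i\vartheta}\Phi_2$ and $q=\Phi_1-e^{i\vartheta}\Phi_2$. Then $|p|\le h+f$ and $|q|\ge h-f$ nearby, with equality at that point. Hence $|(h+f)'|\le|D_\rho p|$ and $|(h-f)'|\le|D_\rho q|$ almost everywhere, which gives

$$|D_\rho\Phi|^2\ge f'^2+h'^2. \tag{4.2}$$

**Angular gradient.** Write $|M\Phi|=\mu S$, so that $\mu\ge u$. We have

$$|M\Phi-\Phi\sigma_3|^2=S^2(\mu^2+1)-2\,{\rm Re}\,p^\dagger Mq.$$

The number $|p^\dagger Mq|$ is at most $|p||Mq|$ and at most $|q||Mp|$. Therefore

$$|p^\dagger Mq|^2(|p|^2+|q|^2)\le|p|^2|q|^2(|Mp|^2+|Mq|^2),$$

that is, $|p^\dagger Mq|\le c\mu S^2$. With $t_+=\max(t,0)$ we obtain

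$$|M\Phi-\Phi\sigma_3|^2\ge S^2[(\mu-c)^2+1-c^2]\ge S^2[(u-c)_+^2+1-c^2]. \tag{4.3}$$

**Magnetic energy.** By Eq. (2.4), $|D_\rho w|\ge\big||w|'\big|$ and the Cauchy–Schwarz inequality,

$$\frac1{2\rho^2}\left(\frac{|D_\rho w|^2}{g^2}+\frac{y'^2}{g'^2}\right)\ge\frac{u'^2}{2g_Z^2\rho^2}. \tag{4.4}$$

Adding the four bounds gives

$$e_\perp\ge e_*\equiv f'^2+h'^2+\frac{S^2[(u-c)_+^2+1-c^2]}{4\rho^2}+\frac{u'^2}{2g_Z^2\rho^2}+V_0. \tag{4.5}$$

### B. Minimal tension

The strings are global, so we subtract $\chi=1/(2\rho^2)$ for $\rho>1$ and set $\chi=0$ for $\rho\le1$. Define

$$T=\int(e_\perp-\chi)\,d^2x,\qquad T_*=\int(e_*-\chi)\,d^2x.$$

Below, $C$ denotes constants depending only on the couplings. Equation (4.1) gives $V_0\ge a[(1-f)^2+(1-h)^2]$. Hence

$$S^2(1-c^2)=\frac{4f^2h^2}{S^2}\ge2-C\sqrt{V_0},\qquad S^2c^2\le CV_0.$$

Combining these with Eq. (4.3), we can fix $C_0$ so that $e_+\equiv e-\chi+C_0(1+\rho)^{-4}$ is non-negative and

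$$Ce_+\ge|D_\rho\Phi|^2+|D_z\Phi|^2+\rho^{-2}|M\Phi|^2+V_0\qquad(\rho>1). \tag{4.6}$$

Likewise, $e_*-\chi+C_0(1+\rho)^{-4}$ is non-negative and controls $V_0$ and the derivative terms of $e_*$. Both integrals are thus well defined and bounded below.

The bound (4.5) is saturated by the string (2.5) only if $u\ge c$. The following lemma, proved in the Appendix, supplies this.

**Lemma.** *Among locally $H^1$ profiles with $0\le f\le h$, $u\ge0$ and $u(0)=1$, the functional $T_*$ attains its minimum $T_0$. Every minimizer has $h(0)>0$ and $f,h\to1$ at infinity. For $\rho>0$ it satisfies*

$$0<f<h\le1,\qquad u\ge c,\qquad u'<0.$$

*Moreover $f/\rho$, $h$ and $(1-u)/\rho^2$ are smooth functions on the plane.*

**Theorem 2.** *Under condition (2.3), every smooth axially symmetric planar configuration has $T\ge T_0$. Equality holds exactly for the two $Z$ strings built from a minimizer of $T_*$, up to gauge and $U(1)_a$ transformations.*

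*Proof.* Equation (4.5) gives $T\ge T_0$, and the lemma shows that these $Z$ strings attain it.

Conversely, let $T=T_0$. Then $(f,h,u)$ minimizes $T_*$, and Eqs. (4.1)–(4.4) are equalities. Since $u>0$, continuity from the axis gives $u=|w|-|y|$.

Equality in Eq. (4.4) gives $|y|=\sin^2\theta_W(1-u)$, which is positive for $\rho>0$. It also gives $D_\rho(w/|w|)=0$. In the radial gauge $M$ is therefore diagonal, with distinct singular values. After applying $(\mathbb Z_2)_C$ if necessary, $y<0$ and $\mathcal A$ has the form (2.5).

Equality in Eq. (4.3), together with $\mu\ge u\ge c$, forces $\mu=u$. So both doublets lie in the eigenline of $M$ with eigenvalue $u$, and the second row of $\Phi$ vanishes. The entries of the first row have moduli $h$ and $f$, in this order because $\Phi_{12}=0$ on the axis. Equality in Eq. (4.2) makes their phases independent of $\rho$. ∎

## V. Nambu monopole in 2HDM as a solution

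We call a configuration $\Psi=(\mathcal A,\Phi)$ on $\mathbb R^3$ *symmetric* if it is axially symmetric and

$$\Phi(-x)=\epsilon\bar\Phi(x)\epsilon^{-1},\qquad \mathcal A_i(-x)=\epsilon\bar{\mathcal A}_i(x)\epsilon^{-1}. \tag{5.1}$$

These conditions express invariance under a linear action of $\Gamma=SO(2)\times\mathbb Z_2$ that preserves the energy. They imply $R(-x)=-R(x)$.

The mass is the energy in excess of that of a straight string:

$$\mathcal E=\int dz\left[T(z)-T_0+\int(e-e_\perp)\,d^2x\right]. \tag{5.2}$$

The bracket is non-negative by Theorem 2. Let $\mathcal E_I$ be the same integral over a bounded interval $I$. Then

$$0\le\mathcal E_I\le\mathcal E,\qquad \int_{z\in I}e_+\,d^3x\le\mathcal E+C|I|. \tag{5.3}$$

**Theorem 3.** *For all $g,g'>0$ and all masses satisfying (2.3), there is a smooth static solution of the full field equations on $\mathbb R^3$ with the following properties.*

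1. *It minimizes $\mathcal E$ among smooth symmetric configurations, and $0<\mathcal E<\infty$.*
2. *For any $z_j\to+\infty$, a subsequence of its translates converges, modulo gauge and smoothly on compact sets, to a minimizing $Z$ string of one fixed type. For $z_j\to-\infty$ the limits are of the other type. Also $V\to0$ as $\rho\to\infty$, uniformly in $z$.*
3. *On every sufficiently large sphere, $R\ne0$ and $\nu=1$. The fluxes are given by Eq. (3.3).*
4. *$\det\Phi\to0$ at infinity, but $\det\Phi\ne0$ almost everywhere.*

We use two standard facts of three-dimensional gauge theory [17,18].

- **(U)** Consider connections whose curvatures are bounded in $L^2$ on every ball. After gauge transformations in $W^{2,2}_{\rm loc}\subset C^0$, a subsequence converges weakly in $W^{1,2}_{\rm loc}$.
- **(R)** A $W^{1,2}_{\rm loc}$ weak solution is gauge equivalent to a smooth one. A bound on its energy in a unit ball bounds $\Phi$, $F$ and all their covariant derivatives in the concentric half ball. This follows from the Coulomb gauge and elliptic bootstrapping.

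### A. A configuration of finite mass

Let $(f,h,u)$ minimize $T_*$. Choose a smooth odd function $\eta(z)$ with $|\eta|\le1$ and $\eta=1$ for $z\ge1$. Set

$$h_\pm=\tfrac12(h+f)\pm\tfrac12\eta(h-f),\qquad \tilde u=\eta u,\qquad P=\tfrac12(1+\hat x\cdot\sigma).$$

For $r>1$ define

$$\Phi=P\,{\rm diag}\!\left(\frac{h_+}{\cos(\theta/2)},\frac{h_-}{\sin(\theta/2)}\right),$$

$$\mathcal A=i[P,dP]+\tfrac12(\tilde u-\cos\theta)(\sin^2\theta_W+\cos^2\theta_W\,\hat x\cdot\sigma)\,d\varphi.$$

These fields are symmetric, and they are smooth across the axis by the lemma. Multiply both by a smooth radial cutoff that vanishes for $r\le2$ and equals 1 for $r\ge3$.

For $r\ge3$ we have $y=\sin^2\theta_W(\tilde u-\cos\theta)$ and $w=(\cos^2\theta_W\,\tilde u+\sin^2\theta_W\cos\theta)\,\hat x$. Equation (2.4) then gives

$$e=|\nabla h_+|^2+|\nabla h_-|^2+\frac{(1-\tilde u)^2h_+^2+(1+\tilde u)^2h_-^2}{4\rho^2}+\frac{|\nabla\tilde u|^2}{2g_Z^2\rho^2}+V_0(h_-,h_+)+\frac{\sin^2\theta_W}{2g^2r^4}.$$

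For $|z|\ge3$ this is the density of the string plus an integrable Coulomb term. The slab $|z|\le3$ also contributes finitely. Indeed, Eq. (4.6) applied to the string shows that $1-f$, $1-h$ and $u/\rho$ are square integrable over $\rho>1$ in the plane. Hence $\mathcal E_0\equiv\inf\mathcal E<\infty$.

### B. Minimization

Let $\Psi_j$ be a smooth symmetric minimizing sequence. By Eq. (5.3), its energy is bounded on every ball.

We first show that $\Psi_j$ nearly solves all the field equations, following the principle of symmetric criticality [19]. Let $\delta$ be any variation supported in a fixed centered ball, and put

$$\|\delta\|_j^2=\int(|D\delta|^2+|\delta|^2),$$

where $D$ is the covariant derivative of $\Psi_j$. The $\Gamma$-average $\bar\delta$ has no larger norm, and it gives the same first variation $E'(\Psi_j)\bar\delta=E'(\Psi_j)\delta$.

The energy is a quartic polynomial in the variation. For $\|\delta\|_j\le1$ and $|t|\le1$, the Kato and Sobolev inequalities give

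$$\mathcal E_0\le\mathcal E(\Psi_j+t\bar\delta)\le\mathcal E(\Psi_j)+t\,E'(\Psi_j)\delta+C_1t^2,$$

with $C_1$ independent of $j$ and $\delta$. Since $\mathcal E(\Psi_j)\to\mathcal E_0$,

$$|E'(\Psi_j)\delta|\le o(1)\,\|\delta\|_j. \tag{5.4}$$

This estimate is gauge invariant, and it extends by density to $W^{1,2}$ variations.

By (U) and the local energy bound, there are gauge transformations $\Omega_j$ such that a subsequence of $\Omega_j\Psi_j$ converges to some $\Psi$, weakly in $W^{1,2}_{\rm loc}$ and strongly in $L^4_{\rm loc}$. Equation (5.4) passes to the limit, so $\Psi$ is a weak solution. By (R) we may take $\Psi$ smooth and in the radial gauge $x^i\mathcal A_i=0$. After constant gauge transformations we may also assume $\Omega_j(0)=1$.

Next we show that $\Psi$ is symmetric. For $\gamma\in\Gamma$, the gauge transformation $k_j=\Omega_j(\gamma\Omega_j)^{-1}$ equals 1 at the origin and maps $\gamma(\Omega_j\Psi_j)$ to $\Omega_j\Psi_j$. Both connections are bounded in $W^{1,2}_{\rm loc}$, so $k_j$ is bounded in $W^{2,2}_{\rm loc}$.

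A subsequential limit $k$ has $k(0)=1$ and maps $\gamma\Psi$ to $\Psi$. Both of these are in the radial gauge, so $k$ is constant along rays. Hence $k=1$ and $\gamma\Psi=\Psi$.

The local energy is weakly lower semicontinuous and $e_+\ge0$, so each $\mathcal E_I$ is lower semicontinuous. Taking the supremum over $I$ gives $\mathcal E(\Psi)=\mathcal E_0$.

### C. Large distances and the fiber bundle

By Eq. (5.3), the energy of $\Psi$ in unit balls is uniformly bounded. So (R) gives uniform bounds on all gauge-invariant derivatives.

Consider a unit ball at a large distance $\rho$ from the axis. It has of order $\rho$ disjoint rotated copies, all with the same energy. By Eq. (5.3) its energy is $O(1/\rho)$. Since $V$ is uniformly Lipschitz, $V\to0$ as $\rho\to\infty$, uniformly in $z$. In this limit $\det\Phi\to0$ and $|R|\to2$.

Now translate $\Psi$ by $z_j\to\pm\infty$ and put each translate in the radial gauge, which preserves axial symmetry. The uniform bounds give a subsequence converging smoothly on compact sets.

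The tails of the integral (5.2) tend to zero, so the limit has $\mathcal E_I=0$ for every $I$. It is therefore independent of $z$ up to gauge, and it has $T=T_0$. By Theorem 2 it is a $Z$ string, on which $\det\Phi=0$ and $|R|=S^2>0$.

It follows that $\det\Phi\to0$ at infinity, and that $|R|$ is bounded below by a positive constant for $r\ge r_0$, for some $r_0$.

On a sphere of radius $r\ge r_0$, the map $\hat R$ commutes with rotations about the third axis. It pulls the area form back to $-d\hat R_3\wedge d\varphi$. At the poles $\hat R_3=\pm1$, and the two signs are opposite by Eq. (5.1). Thus Eq. (3.1) gives

$$\nu=\tfrac12\big[\hat R_3(\text{north})-\hat R_3(\text{south})\big]=\pm1.$$

Applying the inversion $x\to-x$ if necessary, we arrange $\nu=1$.

The sign of $R_3$ on the axis distinguishes the two $Z$ strings, so the two ends are of fixed and opposite types. In particular $\Psi$ depends on $z$, and $\mathcal E_0>0$. Theorem 1 gives $\det\Phi\ne0$ almost everywhere. This completes the proof of Theorem 3. ∎

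Reference [9] follows Nambu in using $n\cdot W$ instead of the tensor (3.2). The two definitions give the same charge, as we now check.

For $\rho>1$ and $r\ge r_0$, Eqs. (2.4) and (4.6) give $|Dn|^2\le C_2e_+$ for some constant $C_2$. Along the convergent translates above, the integral of $e_+$ over a unit slab tends to its value for the limiting string. No part of this integral therefore escapes to $\rho=\infty$. Since $Dn=0$ on a $Z$ string, the integral of $|Dn|^2$ over a unit slab tends to zero as $|z|\to\infty$.

Hence $\int_{r_0<r<r_1}|Dn|^2=o(r_1)$, and $\oint|Dn|^2\to0$ along some sequence of spheres with radii tending to infinity. Along that sequence Nambu's magnetic flux tends to $4\pi\sin\theta_W/g$.

## VI. Conclusion and Discussion

We have shown that the bundle described in Ref. [9] is carried by an actual solution of the 2HDM, for every Weinberg angle and throughout the range (2.3). The solution is neutral at infinity, as assumed there. It is not neutral on any open set, and neither is any other time-independent monopole solution.

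Some questions are left open. Our minimality statements hold within the symmetric classes, and we have not proved stability against non-symmetric perturbations. We have not proved uniqueness of the string profile or of the monopole.

The condition $m_h\le m_H$ is needed only for the lemma, and may be removable. The condition $m_H\le m_{H^\pm}$ is probably essential. With $U(1)_a$ gauged and $g'=0$, Ref. [11] finds numerically that the string core becomes charged at about this boundary.

## Appendix: Proof of the lemma

### 1. Existence and equations

The angular term of $e_*$ can be written as

$$S^2[(u-c)_+^2+1-c^2]=\min_{U\ge u}\big[(1+U)^2f^2+(1-U)^2h^2\big].$$

It is $C^1$ in $(f,h,u)$, and the minimum is at $U=\max(u,c)$. By this formula and Eq. (4.1), truncating $f,h,u$ at 1 lowers $T_*$ unless it changes nothing.

A minimizing sequence is bounded in $H^1_{\rm loc}(0,\infty)$. The Cauchy–Schwarz inequality gives $1-u=O(\rho)$ uniformly along it. Lower semicontinuity then yields a minimizer, and every minimizer has $f,h,u\le1$. Finiteness of $T_*$ gives $f,h\to1$ at infinity.

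The remaining constraints are inactive. For $u\ge0$, replacing arbitrary real $(f,h)$ by their ordered absolute values does not raise $T_*$. For $0\le f\le h$, neither does replacing $u$ by $u_+$.

Put $t=\ln\rho$, $s=\rho^2$ and $\tau=a\rho^2$, and write a dot for $d/dt$. The Euler–Lagrange equations are

$$\ddot f=f\big[\tfrac14(1+U)^2-2\tau(1-f^2)-(b-a)\rho^2(h^2-f^2)\big], \tag{A1}$$

$$\ddot h=h\big[\tfrac14(1-U)^2-2\tau(1-h^2)+(b-a)\rho^2(h^2-f^2)\big], \tag{A2}$$

$$u_{ss}=\frac{g_Z^2S^2}{8s}(u-c)_+. \tag{A3}$$

A non-trivial non-negative solution of a linear equation such as (A1) has no zeros, so $f>0$. All three profiles are then $C^2$. By Eq. (A3), $u$ is convex in $s$. Being bounded, it is non-increasing.

Let $\alpha=\dot f/f$ and $\beta=\dot h/h$. As $t\to-\infty$ we have $\ddot f=(1+O(e^t))f$ and $\ddot h=O(e^{2t})h$. Since $f$ and $h$ are bounded, $f/\rho$ and $h$ have positive limits, with $\alpha=1+O(\rho)$ and $\beta=O(\rho)$.

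The difference $h-f\ge0$ obeys $\ddot h-\ddot f\le k(t)(h-f)$ with $k$ locally bounded, and it is positive near the origin. By the strong maximum principle $h>f$, so $0<c<1$.

### 2. Bounds on the profiles

Equation (A1) gives $\ddot f\le f$. So $e^t(\dot f-f)$ decreases from 0, and $\alpha\le1$. Also $e^{-t}(\dot f+f)$ decreases. If it ever became negative, $f$ would later vanish. Thus $|\alpha|\le1$.

Next let $f_0=\sqrt{\tau/(\tau+2)}$. Then

$$\ddot f_0\ge f_0[1-2\tau(1-f_0^2)],\qquad \ddot f\le f[1-2\tau(1-f^2)].$$

On a maximal interval where $f_0>f$, the Wronskian $f\dot f_0-f_0\dot f$ increases strictly from a non-negative value. Then $f_0/f$ increases forever, which contradicts $f_0/f\to1$. Hence

$$h^2>f^2\ge\frac{\tau}{\tau+2}. \tag{A4}$$

Define $\kappa=2b\rho^2S^2$ and $B=(-\beta)_+$. We claim that

$$B\le\frac{1+\kappa}{3},\qquad B\le1,\qquad (1+2c)B<2(1-c)\ \text{ when }c\ge\tfrac12. \tag{A5}$$

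Equation (A2) gives $\ddot h\ge-2\tau h(1-h^2)$. Since $h(1-h^2)\le2/(3\sqrt3)$, integration from the origin yields

$$B\le\frac{2\tau}{3\sqrt3\,h},\qquad B^2\le\frac4{27}\tau(\tau+2). \tag{A6}$$

*First bound.* By Eq. (A4), $\kappa\ge4\tau^2/(\tau+2)$. It therefore suffices that

$$3(4\tau^2+\tau+2)^2-4\tau(\tau+2)^3=44\tau^4+3\tau^2-20\tau+12$$

be positive. This follows from $44\tau^4+4+4+4\ge4\,(2816)^{1/4}\tau>20\tau$.

*Second bound.* For $\tau\le1$ use Eq. (A6). Otherwise suppose $h'<0$ at $\rho$, and integrate from the last point before $\rho$ where $\dot h=0$, possibly the origin.

On that interval $h\ge h(\rho)\ge1/\sqrt3$, and $h(1-h^2)$ is a decreasing function of $h$ in this range. So

$$B\le\tau(1-h^2)\le\frac{2\tau}{\tau+2},$$

which is at most 1 for $\tau\le2$.

On the same interval $h''\ge-2ah(1-h^2)$. Multiplying by $h'$ and integrating gives $h'^2\le a(1-h^2)^2$. With Eq. (A4) this gives $B^2\le4/(\tau+2)$, which is at most 1 for $\tau\ge2$.

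*Third bound.* If $c\ge\frac12$, then $f^2\le\frac13$, and Eq. (A4) gives $\tau\le3f^2$. By Eq. (A6),

$$(1+2c)B\le\frac{3h^2}{S^2}\cdot\frac{2f^2}{\sqrt3\,h}<\frac{4f^2}{S^2}=2(1-c).$$

### 3. A barrier near the core

Let $X=\alpha-\beta$. Equations (A1) and (A2) give

$$\dot c=-(1-c^2)X,\qquad \dot X=X^2-2\alpha X+U-\kappa c,\qquad \dot\kappa=2\kappa\left(1+\frac{f^2\alpha+h^2\beta}{S^2}\right). \tag{A7}$$

Since $\alpha,\beta\ge-1$, the function $\kappa$ is non-decreasing. With $\ell=1-\frac34\kappa$, we claim that

$$X\ge c\ell\qquad\text{whenever }\kappa\le1. \tag{A8}$$

Consider the initial interval on which $X>0$ and $\kappa\le1$. There $\alpha\ge\beta$, so Eq. (A5) gives $\dot\kappa\ge\frac23\kappa(2-\kappa)$. Using $\alpha\le1$ and $U\ge c$, we find for $\omega=X-c\ell$ that

$$\dot\omega\ge X^2-2X+(1-c^2)\ell X+c\left(1-\tfrac12\kappa^2\right).$$

The right side equals

$$\big[X+c\ell-2+(1-c^2)\ell\big]\,\omega+c\left[c(1-c)\ell^2+\tfrac1{16}\kappa^2\right].$$

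The last term is non-negative. As $t\to-\infty$, $\omega\to0$ and its coefficient is $O(e^t)$. Gronwall's inequality gives $\omega\ge0$. Then $X\ge c/4>0$, so the interval extends over all of $\kappa\le1$. This proves Eq. (A8).

### 4. The inequality $u\ge c$

Suppose that $c>u$ somewhere. The difference $c-u$ tends to 0 at the origin and has non-positive upper limit at infinity. So it has a positive interior maximum.

At that point $U=c$ and $c_s=u_s\le0$, so $X\ge0$. Also $c_{ss}\le u_{ss}=0$. On the other hand, Eq. (A7) gives

$$\frac{4s^2c_{ss}}{1-c^2}=XJ-c(1-\kappa),\qquad J=2+2\beta+(1-2c)X. \tag{A9}$$

If $c\ge\frac12$, then $X\le1-\beta$ and Eq. (A5) give

$$J\ge1+2(1-c)+(1+2c)\beta>1.$$

If $c\le\frac12$, then $J\ge2(1-B)$. This is non-negative and at least $\frac23(2-\kappa)$. The right side of Eq. (A9) is therefore positive in each of the three possible cases:

- For $\kappa>1$, it is at least $c(\kappa-1)$.
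- For $\kappa\le1$ and $c\ge\frac12$, it exceeds $c\ell-c(1-\kappa)=c\kappa/4$, by Eq. (A8).
- For $\kappa\le1$ and $c\le\frac12$, it is at least $c\left(\frac13-\frac23\kappa+\frac12\kappa^2\right)>0$, again by Eq. (A8).

This contradicts $c_{ss}\le0$. Hence $u\ge c$.

Finiteness of $T_*$ forces $u\to0$ at infinity. Since $u$ is positive and convex in $s$, we have $u'<0$.

Finally, $0\le1-u\le1-c=O(\rho^2)$. So $f/\rho$, $h$ and $(1-u)/\rho^2$ are bounded near the origin. With $U=u$, Eqs. (A1)–(A3) are radial Poisson equations for these three functions, in dimensions 4, 2 and 4 respectively. The sources are polynomials in the three functions and $\rho^2$. The singularity at the origin is removable, and elliptic bootstrapping gives smoothness. ∎
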